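\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sa}{S_{\alpha}}

\begin{document}

\title[Generating functionals as orthogonal lifts]{Generating functionals of symmetric cocycles as orthogonal lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Das, Franz, Kula and Skalski which matches $\alpha$-real cocycles on a Hopf $^*$-algebra with generating functionals invariant under the $\alpha$-twisted antipode. A cocycle defines a one-dimensional extension of the algebra, and $\alpha$-reality says that the twisted antipode lifts to this extension. The theorem then reduces to the fact that a product of orthogonal elements is orthogonal.
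\end{abstract}

\maketitle

A cocycle $\eta$ for an orthogonal representation of a group gives rise to the conditionally positive definite function $g\mapsto-\frac12\|\eta(g)\|^2$. On a Hopf $^*$-algebra the place of such functions is taken by \emph{generating functionals}, which classify quantum L\'evy processes. M.~Sch\"urmann \cite{Sch} attached a cocycle to every generating functional, but not every cocycle is obtained in this way (see \cite{FGT} for examples). R.~Vergnioux and D.~Kyed \cite{Kyed} showed that \emph{real} cocycles on compact quantum groups are, and this was applied to Property (T) in \cite{Kyed} and to the Haagerup property in \cite{DFSW}. B.~Das, U.~Franz, A.~Kula and A.~Skalski \cite{DFKS} then allowed the antipode $S$ of an arbitrary Hopf $^*$-algebra to be twisted by an \emph{admissible bijection} $\alpha$, and proved that $\alpha$-real cocycles correspond bijectively to $S\circ\alpha$-invariant generating functionals. Their argument, the only one we know in this generality, starts from two explicit formulas for the functional. It uses four auxiliary identities for the cocycle, a lemma reconciling the two formulas, and three separate computations with inner products, one each for hermitianity, the coboundary relation and invariance.

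Here we prove the same theorem without these identities and computations. The idea is easiest to see for a group algebra $\C[\Gamma]$ and $\alpha=\id$. A real cocycle defines an extension $\E$ of $\C[\Gamma]$ by $\C$, and an anti-homomorphism $\sigma:\E\to\E$ lying over $S$. Call $u\in\E$ \emph{orthogonal} if $\sigma(u)u=1$. Each $g\in\Gamma$ has exactly one orthogonal lift $(g,L(g))$. Products of orthogonal elements are orthogonal, so the lift is multiplicative, and this is the coboundary relation for $L$. In general one reads $\sigma(u)u$ as a convolution product. Invariance then follows from the uniqueness of inverses, and hermitianity from the uniqueness of $L$.

The ingredients have earlier sources. The extension is Hochschild's \cite{Hoch}; its $2$-cocycle is the one considered in \cite{Sch,DFKS,FGT}. The formula for $L$, and the use of admissibility to cancel $\id\ot\id+\alpha\ot\alpha$, come from \cite{DFKS}. The cancellation in a product of orthogonal elements is the one in the textbook proof that antipodes reverse products \cite[Chapter IV]{Swe}. M.~Gerhold \cite{Ger} applied that textbook argument to the deformed algebras generated by commuting $2$-cocycles, and obtained a related untwisted coboundary identity. What we add is the lift of the twisted antipode to the extension and the description of $L$ as an orthogonal lift.

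Section 1 collects the definitions and, for completeness, Sch\"urmann's construction. The theorem is proved in Section 2. In Section 3, which is not needed for the proof, we apply the argument to general Hochschild $2$-cocycles.

Inner products are conjugate linear in the first argument.

\section{Notations and preliminaries}

Throughout, $\A$ is a Hopf $^*$-algebra with coproduct $\Delta(a)=a_{(1)}\ot a_{(2)}$ (summation understood), counit $\epsilon$ and antipode $S$, and $K_1=\ker\epsilon$. We use only the basic facts found in \cite[Chapter 1]{KS}. The antipode is a unital anti-homomorphism with $\epsilon\circ S=\epsilon$ and $*\circ S\circ *=S^{-1}$. For a unital algebra $\E$, the linear maps $\A\to\E$ form an associative algebra under the convolution $(f\star h)(a)=f(a_{(1)})h(a_{(2)})$, with unit $a\mapsto\epsilon(a)1$. Composition of maps is often written as juxtaposition.

\subsection*{Admissible bijections}

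\begin{defn}[\cite{DFKS}]\label{admissible}
A linear map $\alpha:\A\to\A$ is an \emph{admissible bijection} when
\begin{enumerate}
\item[(i)] $\alpha(ab)=\alpha(a)\alpha(b)$ for $a,b\in\A$;
\item[(ii)] $\alpha\circ*\circ\alpha\circ*=\id$;
\item[(iii)] $\Delta\circ\alpha=(\alpha\ot\alpha)\circ\Delta$;
\item[(iv)] $\id+\alpha$ is invertible on $\A$;
\item[(v)] $\id\ot\id+\alpha\ot\alpha$ is invertible on $\A\ot\A$.
\end{enumerate}
The \emph{twisted antipode} is $\Sa=S\circ\alpha$.
\end{defn}

The main examples are $\alpha=\id$ and, for a compact quantum group, the scaling automorphism for which $\Sa$ is the unitary antipode.

Condition (ii) and its conjugate by $*$ show that $\alpha$ has the inverse $*\circ\alpha\circ*$. The unit, counit and antipode are determined by the product and coproduct, so by (i) and (iii) $\alpha$ preserves the first two and commutes with the third. Hence $\Sa$ is a unital anti-homomorphism with $\epsilon\Sa=\epsilon$ and $*\circ\Sa\circ*=\Sa^{-1}$. Applying $\alpha$ to the antipode axiom gives
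\begin{equation}\label{antipode}
\Sa(a_{(1)})\,\alpha(a_{(2)})=\epsilon(a)1=\alpha(a_{(1)})\,\Sa(a_{(2)}),\qquad a\in\A.
\end{equation}

\subsection*{Cocycles and generating functionals}

\begin{defn}
A linear functional $L:\A\to\C$ is a \emph{generating functional} if $L(1)=0$, $L(a^*)=\overline{L(a)}$ for $a\in\A$, and $L(a^*a)\geq0$ for $a\in K_1$.

Let $\pi$ be a unital $^*$-representation of $\A$ by adjointable operators on a pre-Hilbert space $D$. A \emph{cocycle} for $\pi$ is a linear map $\eta:\A\to D$ with dense range such that
\[
\eta(ab)=\pi(a)\eta(b)+\eta(a)\epsilon(b),\qquad a,b\in\A.
\]
\end{defn}

To a cocycle we attach the bilinear form
\[
\varphi(a,b)=\la\eta(a^*),\eta(b)\ra,\qquad a,b\in\A.
\]
It satisfies
\begin{equation}\label{twococycle}
\varphi(1,\cdot)=\varphi(\cdot,1)=0,\qquad\quad \varphi(ab,c)=\varphi(a,bc)\quad\text{for } a,b,c\in K_1.
\end{equation}
Indeed $\eta(1)=0$, and both sides of the last equality are $\la\eta(a^*),\pi(b)\eta(c)\ra$. Two cocycles are \emph{unitarily equivalent} if a unitary between the completed spaces carries one to the other. As the ranges are dense, this happens exactly when they have the same form $\varphi$.

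\begin{defn}
The cocycle $\eta$ \emph{yields the coboundary} of a linear functional $L$ if
\begin{equation}\label{coboundary}
L(ab)=L(a)\epsilon(b)+\varphi(a,b)+\epsilon(a)L(b),\qquad a,b\in\A.
\end{equation}
\end{defn}

\begin{prop}[\cite{Sch}]\label{GNS}
For each generating functional $L$ there is a cocycle yielding its coboundary, and it is unique up to unitary equivalence.
\end{prop}

\begin{proof}
The form $\la a,b\ra=L(a^*b)$ on $K_1$ is positive semidefinite, and $\la a,cb\ra=\la c^*a,b\ra$ for $c\in\A$. So its radical $N$ is a left ideal, and left multiplication is a $^*$-representation on the pre-Hilbert space $K_1/N$. The map $\eta(a)=a-\epsilon(a)1+N$ is a surjective cocycle for it, and $\varphi(a,b)=L\big((a-\epsilon(a)1)(b-\epsilon(b)1)\big)$, which is \eqref{coboundary}. Uniqueness holds because \eqref{coboundary} determines $\varphi$.
\end{proof}

\section{Main result}

In this section $\alpha$ is a fixed admissible bijection of $\A$.

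\begin{defn}[\cite{DFKS}]
A functional $L$ is \emph{$\Sa$-invariant} if $L\Sa=L$. A cocycle $\eta$ is \emph{$\alpha$-real} if $\la\eta(a),\eta(b)\ra=\la\eta(\Sa(b)^*),\eta(\Sa(a^*))\ra$ for all $a,b\in\A$, that is, if
\begin{equation}\label{real}
\varphi(a,b)=\varphi(\Sa b,\Sa a),\qquad a,b\in\A.
\end{equation}
\end{defn}

Given an $\alpha$-real cocycle, equip the vector space $\E=\A\oplus\C$ with the product and the linear map
\[
(a,\lambda)(b,\mu)=\big(ab,\ \lambda\epsilon(b)+\varphi(a,b)+\epsilon(a)\mu\big),
\qquad \sigma(a,\lambda)=(\Sa a,\lambda).
\]
The element $z=(0,1)$ satisfies $\sigma(z)=z$ and $z(a,\lambda)=(a,\lambda)z=\epsilon(a)z$; in particular $z^2=0$.

\begin{lem}\label{dictionary}
The algebra $\E$ is associative with unit $1=(1,0)$, and $\sigma$ is an anti-homomorphism. If $L$ is a linear functional on $\A$ and $\rho(a)=(a,L(a))$, then
\begin{enumerate}
\item[(a)] $L$ satisfies \eqref{coboundary} if and only if $\rho$ is a unital homomorphism;
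\item[(b)] $L$ is $\Sa$-invariant if and only if $\rho\Sa=\sigma\rho$;
\item[(c)] $L$ satisfies
\begin{equation}\label{formula}
L\big(a+\alpha(a)\big)=-\varphi\big(\Sa(a_{(1)}),\alpha(a_{(2)})\big),\qquad a\in\A,
\end{equation}
if and only if $\rho$ is \emph{orthogonal}, by which we mean that
\begin{equation}\label{orth}
\sigma\rho(a_{(1)})\cdot\rho\alpha(a_{(2)})=\epsilon(a)1,\qquad a\in\A.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{twococycle}, $(1,0)$ is a unit. So it suffices to check associativity on $K_1\oplus\C$, where the two triple products are $(abc,\varphi(ab,c))$ and $(abc,\varphi(a,bc))$; they agree by \eqref{twococycle}. The map $\sigma$ reverses products by \eqref{real}, since $\Sa$ does and $\epsilon\Sa=\epsilon$.

For (a) and (b) compare second coordinates, noting that \eqref{coboundary} with $a=b=1$ forces $L(1)=0$. For (c), by \eqref{antipode} and the counit axiom the left side of \eqref{orth} is
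\[
\Big(\epsilon(a)1,\ L(a)+\varphi\big(\Sa(a_{(1)}),\alpha(a_{(2)})\big)+L(\alpha(a))\Big).\qedhere
\]
\end{proof}

\begin{thm}\label{construction}
Let $\eta$ be an $\alpha$-real cocycle. Exactly one $\Sa$-invariant linear functional $L$ satisfies \eqref{coboundary}. It is given by \eqref{formula}, and it is a generating functional.
\end{thm}

\begin{proof}
By Definition \ref{admissible}(iv), formula \eqref{formula} defines a unique linear functional $L$. Thus $\rho=(\id,L)$ is the only orthogonal map of this form.

\smallskip
\emph{Step 1: the coboundary relation.} Write $\rho(a)\rho(b)=\rho(ab)+\delta(a\ot b)z$, with $\delta$ a linear functional on $\A\ot\A$. We evaluate
\[
X=\sigma\big(\rho(a_{(1)})\rho(b_{(1)})\big)\cdot\rho\alpha(a_{(2)})\,\rho\alpha(b_{(2)})
\]
in two ways. Since $\sigma$ reverses products, \eqref{orth} for $a$ and then for $b$ gives $X=\epsilon(a)\epsilon(b)1$. On the other hand, the definition of $\delta$ and \eqref{orth} for $ab$ give
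\begin{align*}
X&=\big(\sigma\rho(a_{(1)}b_{(1)})+\delta(a_{(1)}\ot b_{(1)})z\big)\big(\rho\alpha(a_{(2)}b_{(2)})+\delta(\alpha a_{(2)}\ot\alpha b_{(2)})z\big)\\
&=\epsilon(ab)1+\delta(a\ot b+\alpha a\ot\alpha b)\,z .
\end{align*}
Hence $\delta\circ(\id\ot\id+\alpha\ot\alpha)=0$, and $\delta=0$ by Definition \ref{admissible}(v). This is \eqref{coboundary}, so $\rho$ is a unital homomorphism.

\smallskip
\emph{Step 2: invariance.} Applying $\rho$ to \eqref{antipode} shows that $\rho\Sa$ is the convolution inverse of $\rho\alpha$. By \eqref{orth}, $\sigma\rho$ is a left inverse of $\rho\alpha$. So $\rho\Sa=\sigma\rho$, that is, $L\Sa=L$.

\smallskip
\emph{Step 3: uniqueness.} Let $L'$ be $\Sa$-invariant and satisfy \eqref{coboundary}. Then $\rho'=(\id,L')$ is a unital homomorphism with $\rho'\Sa=\sigma\rho'$. Applying it to \eqref{antipode} shows that it is orthogonal, so $L'=L$.

\smallskip
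\emph{Step 4: hermitianity and positivity.} The functional $L'(a)=\overline{L(a^*)}$ satisfies \eqref{coboundary} because $\overline{\varphi(b^*,a^*)}=\varphi(a,b)$, and it is $\Sa$-invariant because $*\circ\Sa\circ*=\Sa^{-1}$. By Step 3, $L'=L$. Finally, \eqref{coboundary} gives $L(1)=0$ and $L(a^*a)=\|\eta(a)\|^2\geq0$ for $a\in K_1$.
\end{proof}

The correspondence of \cite[Theorem 2.8]{DFKS} follows at once.

\begin{thm}\label{main}
Let $\A$ be a Hopf $^*$-algebra with an admissible bijection $\alpha$. Sending a functional to a cocycle which yields its coboundary defines a bijection from the $\Sa$-invariant generating functionals on $\A$ onto the unitary equivalence classes of $\alpha$-real cocycles on $\A$.
\end{thm}

\begin{proof}
By Proposition \ref{GNS} each generating functional $L$ determines a class of cocycles, with $\varphi(a,b)=L(ab)-L(a)\epsilon(b)-\epsilon(a)L(b)$. If $L\Sa=L$, this expression is unchanged when $(a,b)$ is replaced by $(\Sa b,\Sa a)$, so the cocycles are $\alpha$-real. By Theorem \ref{construction} each class of $\alpha$-real cocycles has exactly one preimage.
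\end{proof}

\begin{rem}
The other formula of \cite{DFKS}, namely $L(a+\alpha(a))=-\varphi(\alpha(a_{(1)}),\Sa(a_{(2)}))$, says that $\sigma\rho$ is also a right inverse of $\rho\alpha$. It is therefore contained in Step 2.
\end{rem}

\section{Applications}

For the consequences of Theorem \ref{main} concerning L\'evy processes and the Haagerup property we refer to \cite[Section 3]{DFKS}. The new proof has a further one. Lemma \ref{dictionary} and Steps 1--3 use neither the involution nor the inner product, but only \eqref{twococycle} and \eqref{real}. They therefore prove, word for word, the following statement on normalized Hochschild $2$-cocycles with trivial coefficients.

\begin{prop}\label{hochschild}
Let $\A$ be a Hopf algebra over any field, and let $\alpha$ be a Hopf algebra automorphism satisfying \textup{(iv)} and \textup{(v)} of Definition \ref{admissible}. For every bilinear form $\varphi$ satisfying \eqref{twococycle} and \eqref{real}, exactly one $\Sa$-invariant linear functional satisfies \eqref{coboundary}. \qed
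\end{prop}

For $\alpha=\id$ and commuting complex $2$-cocycles, the existence of a solution of \eqref{coboundary} also follows from the identity of \cite{Ger} mentioned in the introduction.

\begin{rem}
Condition (v), used only in Step 1, cannot be omitted from Proposition \ref{hochschild} or from Theorem \ref{main}. Take Sweedler's four-dimensional Hopf algebra, with self-adjoint generators $g,x$ and
\[
g^2=1,\quad x^2=0,\quad xg=-gx,\quad \Delta(g)=g\ot g,\quad \Delta(x)=x\ot1+g\ot x.
\]
The automorphism $\alpha(g)=g$, $\alpha(x)=ix$ satisfies (i)--(iv), and $\Sa(x)=-igx$, $\Sa(gx)=ix$. Setting $\eta(1)=\eta(g)=0$, $\eta(x)=1$, $\eta(gx)=-1$ defines a cocycle for the character $\pi(g)=-1$, $\pi(x)=0$. With $\eta^\dagger(a)=\overline{\eta(a^*)}$ we have $\varphi(a,b)=\eta^\dagger(a)\eta(b)$, $\eta\Sa=i\eta^\dagger$ and $\eta^\dagger\Sa=-i\eta$, so \eqref{real} holds. Yet \eqref{coboundary} would give $0=L(x^2)=\varphi(x,x)=1$.
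\end{rem}

\end{document}
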